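\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Kt}{\widetilde{K}}

\begin{document}
\title{Exact Sampling from a Genus of Lattices and the Isotropic Vectors of its Hyperbolic Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm which draws a lattice from the genus of a given
positive-definite lattice of rank at least three,
exactly according to the Smith--Minkowski--Siegel mass distribution.
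Its expected running time is polynomial in the length of the input,
with the rank allowed to vary.
It applies to genera with any number of spinor genera,
does not factor the determinant, and relies on no unproved hypothesis.
\end{abstract}

\section{Introduction}

Siegel's theorem (\cite{Si}) computes the average of the representation numbers
over the genus $\mathcal{G}(L)$ of a positive-definite lattice $L$.
The average is taken with respect to the {\it mass distribution}
\[
\mu([M])=\frac{|O(M)|^{-1}}{\sum_{[M']\in\mathcal{G}(L)}|O(M')|^{-1}} .
\]
Averaging over $\mu$ proves that lattices with good properties exist.
The classical example is the Conway--Thompson theorem on dense unimodular lattices (\cite{M-H}).
Recently van Woerden (\cite{vW}) used the method to prove the existence of
dense and smooth lattices in general genera.
His motivation was cryptography based on the lattice isomorphism problem (\cite{D-vW}),
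where one needs good lattices inside a prescribed genus.
To make such arguments constructive one has to solve the following problem:
{\it can one sample from $\mu$ in time polynomial in the rank and in $\log\det L$?}

Kneser's neighbor method (\cite{Kn}) lists a whole genus,
but the list is in general exponentially long.
Dubey and Holenstein (\cite{D-H}) construct one lattice from the local invariants of a genus
in polynomial time under the generalized Riemann hypothesis,
without control of its distribution.
The closest result is due to Chenevier (\cite{Ch}).
For a fixed genus, he shows that a random $p$-neighbor of $L$ becomes
equidistributed in the appropriate spinor genus as $p\to\infty$.
Random neighbor steps are also the method proposed in \cite{vW}.
We know of no earlier proof of a polynomial bound valid for all genera,
even for approximate sampling.

We solve the problem, with no error term, in every rank $\geq 3$.

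\begin{theorem}[Theorem \ref{main1}]\label{intro1}
There is a randomized algorithm which,
given a Gram matrix of a positive-definite integral lattice $L$ of rank $n\geq 3$,
returns a Gram matrix of a lattice $M$ in the genus of $L$ such that
\[
\Pr\bigl([M]=c\bigr)=\mu(c)\qquad\text{for every } c\in\mathcal{G}(L).
\]
It uses only fair coin flips,
and its expected running time is polynomial in the length of the input.
If $L$ is even, it also returns an isometry $M\oplus U\simeq L\oplus U$.
\end{theorem}

Here $U$ is the hyperbolic plane.
After rescaling we may assume that $L$ is even, of determinant $D$.
The classes in $\mathcal{G}(L)$ are then the lattices $w^{\perp}/\Z w$,
where $w$ runs over the isotropic vectors of $L\oplus U$ with $(w,L\oplus U)=\Z$
(see \cite{Ma}, Proposition 2.4).
We use the vectors
\[
w=re+x-\frac{(x,x)}{2r}f,\qquad x\in L,\quad \gcd(r,2D)=1,
\]
where $e,f$ is the standard basis of $U$.
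The resulting lattices are the cyclic $r$-neighbors of $L$ (Sect.2.2).
Theorem \ref{intro1} is deduced from the following estimate,
in which all constants are explicit.

\begin{theorem}[Theorem \ref{main2}]\label{intro2}
Let $L$ be even and positive-definite, of rank $n\geq 3$ and determinant $D$,
and let $p\geq 31$ be a prime not dividing $D$.
Choose $r$ uniformly among the integers in $[1,8D]$ prime to $2D$,
and let $M_{0}$ be any $r$-neighbor of $L$.
For $i\geq 0$ let $M_{i+1}$ be a random $p^{2}$-neighbor of $M_{i}$.
Then for all $t\geq 0$ and $c\in\mathcal{G}(L)$,
\[
\left|\frac{\Pr([M_{t}]=c)}{\mu(c)}-1\right|\leq 2^{1-t}Z^{2},
\qquad Z:=\bigl(2^{1+n(n-1)/2}D+1\bigr)^{n^{2}} .
\]
\end{theorem}

Thus $O(n^{4}+n^{2}\log D+\log\varepsilon^{-1})$ steps give
relative error $\varepsilon$ on every class.

The first step deals with the spinor genera.
A $p$-neighbor step changes the spinor genus according to
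the values at $p$ of certain quadratic characters (cf.\ \cite{B-H}).
To control this with primes one would need information about
primes in progressions modulo $8D$, uniformly in $D$,
and possible Siegel zeros stand in the way.
A random integer $r$, on the other hand, is exactly equidistributed,
and Kalai's algorithm (\cite{Ka}) supplies its factorization.

The later steps rest on a spectral gap which depends on neither $n$ nor $D$.
Estimates of this kind belong to the theory of Hecke equidistribution
(\cite{C-O-U}, \cite{Oh}).
For $n\geq 5$ we prove the bound we need by the semidirect product method of
Kazhdan and Howe (see \cite{H-T}).
For $n=3,4$ we use the Gelbart--Jacquet bound.
The remaining error is removed by a rejection step
whose expensive branch is almost never entered.
This last device is known in the theory of Markov chains (cf.\ \cite{G-L-M-P}).

The plan is the following.
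Sect.2.1 bounds the size of a genus.
Sect.2.2 constructs neighbors from isotropic vectors,
and Sect.2.3 collects the facts on spin groups that we quote.
In Sect.3 we split $\mu$ into equally weighted pieces
and show that the first step selects one of them uniformly.
Theorem \ref{intro2} is proved in Sect.4.1 and Theorem \ref{intro1} in Sect.4.2.
Sect.5 contains two consequences and a comment on rank $2$, which we do not treat.

\begin{notation}
From now on $L$ is an even positive-definite lattice of rank $n\geq 3$
whose Gram matrix has determinant $D$.
We put $q(x)=(x,x)/2$, $V=L\otimes\Q$ and $L_{\ell}=L\otimes\Z_{\ell}$.
The genus $\mathcal{G}(L)$ is the set of isometry classes $[M]$ of positive-definite lattices
with $M_{\ell}\simeq L_{\ell}$ for all primes $\ell$.
By the Hasse--Minkowski theorem each class is represented by a lattice in $V$.
The hyperbolic plane is $U=\Z e+\Z f$ with $q(e)=q(f)=0$ and $(e,f)=1$.
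Two vectors satisfying these relations form a {\it hyperbolic pair}.
The ring of finite adeles of $\Q$ is $\A_{f}$.
Unless stated otherwise, ``polynomial'' means bounded by
a fixed polynomial in $n$ and $\log D$.
\end{notation}

\section{Preliminaries on definite lattices}

\subsection{Reduced bases}

Set $B=2^{n(n-1)/2}D$, so that $Z=(2B+1)^{n^{2}}$.
We call a basis $b_{1},\dots,b_{n}$ of a lattice in the genus {\it reduced}
if $\prod_{i}(b_{i},b_{i})\leq B$.
The LLL algorithm (\cite{L-L-L}) finds a reduced basis
in time polynomial in the length of a given Gram matrix.

\begin{lemma}\label{size}
The Gram matrix of a reduced basis has entries in $[-B,B]$.
So does the matrix of any isometry between two lattices of the genus,
written in reduced bases.
In particular $\#\mathcal{G}(L)\leq Z$, and $|O(M)|\leq Z$ for all $[M]\in\mathcal{G}(L)$.
\end{lemma}

\begin{proof}
Each $(b_{i},b_{i})$ is at least $1$, hence at most $B$.
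The first claim follows from the Cauchy--Schwarz inequality.
If $b_{i}^{*}$ is the dual basis, Cramer's rule and Hadamard's inequality give
$(b_{i}^{*},b_{i}^{*})\leq D^{-1}\prod_{j\neq i}(b_{j},b_{j})\leq B$.
So a vector $y$ with $(y,y)\leq B$ has coordinates $|(y,b_{i}^{*})|\leq B$.
Apply this to the images of the vectors of a reduced basis.
\end{proof}

\subsection{Isotropic vectors and neighbors}

Let $M\subset V$ be a lattice in the genus, and let $r\geq 1$ be prime to $2D$. Set
\[
I_{r}(M):=\bigl\{\,x\in M/rM \bigm| q(x)\equiv 0 \bmod r,\
x\notin \ell M/rM \text{ for every prime } \ell\mid r\,\bigr\}.
\]
For $x\in M$ representing an element of $I_{r}(M)$, put $s=q(x)/r$ and
\[
w_{x}:=re+x-sf\in M\oplus U .
\]
This vector is isotropic.
We have $(w_{x},f)=r$, and $(w_{x},y)=(x,y)$ for $y\in M$.
For $\ell\mid r$ the lattice $M_{\ell}$ is unimodular and $x$ is primitive in it.
Hence $(w_{x},M\oplus U)=\Z$. Define
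\begin{equation}\label{nb}
M[x]:=\Bigl\{\,y-\frac{\alpha}{r}x \Bigm|
y\in M,\ \alpha\in\Z,\ (y,x)\equiv\alpha s \bmod r\,\Bigr\}\subset V .
\end{equation}

\begin{proposition}\label{neighbor}
$(1)$ There is an isometry $w_{x}^{\perp}/\Z w_{x}\simeq M[x]$,
and $M[x]$ depends only on $x$ modulo $rM$.

$(2)$ If $\ell\nmid r$, then $M[x]_{\ell}=M_{\ell}$.

$(3)$ If $\ell\mid r$, there is a hyperbolic pair $u,u'\in M_{\ell}$ with $u\equiv x \bmod r$.
For any such pair, writing $M_{\ell}=(\Z_{\ell}u+\Z_{\ell}u')\oplus M'$, we have
\[
M[x]_{\ell}=(\Z_{\ell}\,r^{-1}u+\Z_{\ell}\,ru')\oplus M' .
\]
\end{proposition}

\begin{proof}
$(1)$ A vector $z=\alpha e+y+\beta f$ is orthogonal to $w_{x}$
if and only if $(y,x)-\alpha s+\beta r=0$.
Put $\rho(z)=y-(\alpha/r)x$, so that $\rho$ maps $w_{x}^{\perp}$ onto $M[x]$.
Since $z-(\alpha/r)w_{x}\in\rho(z)+\Q f$, the map $\rho$ preserves $q$ on $w_{x}^{\perp}$.
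Since $(f,w_{x})\neq 0$, its kernel there is $\Z w_{x}$.
If $x$ is replaced by $x+rx'$, then $s$ changes by $(x,x')$ modulo $r$,
and the substitution $y\mapsto y+\alpha x'$ shows that the set (\ref{nb}) is unchanged.

$(2)$ This is clear from (\ref{nb}).

$(3)$ Choose $y\in M_{\ell}$ with $(x,y)$ a unit.
Hensel's lemma gives $\tau\in r\Z_{\ell}$ with $q(x+\tau y)=0$.
The primitive isotropic vector $u=x+\tau y$ of the unimodular lattice $M_{\ell}$
belongs to a hyperbolic pair.
The last computation in $(1)$ is valid over $\Z_{\ell}$.
So we may evaluate (\ref{nb}) at $\ell$ with $x=u$ and $s=0$, which gives the formula.
\end{proof}

In particular $M[x]$ lies in the genus.
We call it an {\it $r$-neighbor} of $M$.
A {\it random $r$-neighbor} is $M[x]$ for $x$ uniform in $I_{r}(M)$.

\begin{lemma}\label{compute}
Let $M$ be given by the Gram matrix of a reduced basis.

$(1)$ From $r$ and $x\in I_{r}(M)$ one can compute
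the Gram matrix of a reduced basis of $M[x]$,
and an isometry $M[x]\oplus U\simeq M\oplus U$,
in time polynomial in $n$, $\log D$ and $\log r$.

$(2)$ From the prime factorization of $r$ one can find an element of $I_{r}(M)$
in expected time polynomial in $n$, $\log D$ and $\log r$.

$(3)$ For a prime $p\nmid 2D$, a uniform element of $M/p^{2}M$
lies in $I_{p^{2}}(M)$ with probability at least $1/(2p^{2})$.
\end{lemma}

\begin{proof}
$(1)$ Take the coordinates of $x$ in $[0,r)$ and write $w=w_{x}$.
The Euclidean algorithm gives $w'$ with $(w,w')=1$.
After replacing $w'$ by $w'-q(w')w$, the pair $w,w'$ is hyperbolic.
Its orthogonal complement is isometric to $w^{\perp}/\Z w$.
The complement is generated by the vectors $z-(z,w')w-(z,w)w'$,
where $z$ runs over a basis of $M\oplus U$.
Extract a basis by Hermite normal form, and reduce it.

$(2)$ For each prime $\ell\mid r$, diagonalize $q$ modulo $\ell$,
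and let $a_{1},a_{2},a_{3}$ be the first three coefficients.
The equation $a_{1}X^{2}+a_{2}Y^{2}+a_{3}=0$ has at least $\ell-1$ solutions modulo $\ell$.
So it is soluble in $Y$ for at least a third of all $X$.
Random trials and the Tonelli--Shanks square root algorithm
give a nonzero isotropic vector modulo $\ell$.
Conclude by Hensel lifting and the Chinese remainder theorem.

$(3)$ The number of nonzero isotropic vectors in $M/pM$ is $p^{n-1}-1$ for odd $n$,
and $p^{n-1}-1\pm(p-1)p^{n/2-1}$ for even $n$.
As $n\geq 3$, it is at least $p^{n-1}/2$.
Each such vector has $p^{n-1}$ lifts to $I_{p^{2}}(M)$.
\end{proof}

\subsection{The spin group}

Write $G=SO(V)$ and $\Gt={\rm Spin}(V)$, and let $\theta$ be the spinor norm.
We realize $\Gt$ in the Clifford algebra with relations $y^{2}=q(y)$.
The groups $G(\A_{f})$ and $\Gt(\A_{f})$ act on the set of lattices in $V$.
The image $\Theta$ of $\Gt(\A_{f})$ in $G(\A_{f})$ is the kernel of
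$\theta:G(\A_{f})\to\A_{f}^{\times}/(\A_{f}^{\times})^{2}$.
If $u,u'$ is a hyperbolic pair, the rotation $u\mapsto\tau^{-1}u$, $u'\mapsto\tau u'$,
extended by the identity, has spinor norm $\tau$.

\begin{proposition}[\cite{OM}, \cite{P-R}]\label{classical}
Let $M\subset V$ be a lattice in the genus.

$(1)$ Every $O(M_{\ell})$ contains an element of determinant $-1$.

$(2)$ The spinor norms of the elements of $G(\Q)$ are exactly
the classes of the positive rational numbers.

$(3)$ For an odd prime $\ell$, a unimodular $\Z_{\ell}$-lattice is diagonalizable
and is determined by its rank and determinant.
Its rotations have spinor norms represented by units.
If its rank is at least $3$, it contains a hyperbolic pair.

$(4)$ (Strong approximation.) If $p\nmid 2D$, then $\Gt(\Q)\Gt(\Q_{p})$ is dense in $\Gt(\A_{f})$.
\end{proposition}

\begin{lemma}\label{transitive}
Let $p$ be odd, and let $N$ be a unimodular $\Z_{p}$-lattice of rank at least $3$.
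The stabilizer of $N$ in ${\rm Spin}(N\otimes\Q_{p})$ acts transitively
on the isotropic direct summands of $N$ of rank one.
\end{lemma}

\begin{proof}
Extend generators of two such summands to hyperbolic pairs.
The orthogonal complements of the pairs are isometric by Proposition \ref{classical} (3).
So some $g\in O(N)$ maps the first summand to the second.
Composing with a reflection of the complement, we may assume that $\det g=1$.
Then $\theta(g)$ is the class of a unit $\tau$.
Composing with the rotation of the hyperbolic pair by $\tau$ makes the spinor norm trivial.
\end{proof}

We also quote two results from representation theory.

\begin{theorem}[Howe--Moore, \cite{H-M}]\label{HM}
Let $H$ be the group of $\Q_{p}$-points of a simply connected, almost simple, isotropic group.
If a unitary representation of $H$ has no nonzero invariant vector,
then its matrix coefficients vanish at infinity.
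\end{theorem}

\begin{theorem}[\cite{J-L}, \cite{L-L}, \cite{G-J}]\label{GJ}
Let $A^{1}$ be the norm one group of a totally definite quaternion algebra
over a totally real field $k$.
Let $v$ be a finite place at which the algebra splits,
with valuation ring $\mathcal{O}_{v}$, uniformizer $\varpi$, and residue field of order $Q$.
Let $F,F'\in L^{2}(A^{1}(k)\backslash A^{1}(k\otimes\A_{f}))$ be orthogonal to the constants
and fixed by $SL_{2}(\mathcal{O}_{v})$.
Then, with $\pi$ denoting right translation,
\[
\bigl|\langle\pi({\rm diag}(\varpi^{-1},\varpi))F,F'\rangle\bigr|
\leq\bigl(Q^{-1/2}+Q^{-1}\bigr)\,\|F\|\,\|F'\| .
\]
\end{theorem}

This is the Gelbart--Jacquet bound in the form we need.
Indeed, a nontrivial irreducible constituent of this space occurs in the restriction of
an infinite-dimensional automorphic representation of the multiplicative group of the algebra
(\cite{L-L}).
The latter corresponds to a cuspidal representation of $GL_{2}$ (\cite{J-L}).
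If the constituent is spherical at $v$, the ratio $z$ of the Satake parameters therefore satisfies
$Q^{-1/2}\leq|z|\leq Q^{1/2}$ (\cite{G-J}).
The value of the spherical function at ${\rm diag}(\varpi^{-1},\varpi)$ is
$\bigl(Q(z+z^{-1})+Q-1\bigr)/\bigl(Q(Q+1)\bigr)$, and the bound follows.

\section{The mass distribution $\mu$ and the spinor genera}

\subsection{The distributions $\nu_{M}$}

Since $V$ is definite, the spaces
\[
X:=G(\Q)\backslash G(\A_{f}),\qquad Y:=\Gt(\Q)\backslash\Gt(\A_{f})
\]
are compact. We give them their right-invariant probability measures.
Let $K\subset G(\A_{f})$ be the stabilizer of $L$.

\begin{lemma}\label{mass}
If $g$ is a random point of $X$, then $[gL]$ has distribution $\mu$.
Every double coset $G(\Q)gK$ has measure at least $1/(2Z^{2})$ in $X$.
\end{lemma}

\begin{proof}
By Proposition \ref{classical} (1), the double cosets correspond to
the $G(\Q)$-orbits of lattices of the genus in $V$.
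The measure of $G(\Q)gK$ is proportional to $|G(\Q)\cap gKg^{-1}|^{-1}=|SO(gL)|^{-1}$.
A class $[M]$ consists of one orbit if $|O(M)|=2|SO(M)|$, and of two orbits if $O(M)=SO(M)$.
In both cases its total weight is $2/|O(M)|$.
By Lemma \ref{size} there are at most $2Z$ orbits, each of weight between $1/Z$ and $1$.
\end{proof}

\begin{definition}
For a lattice $M\subset V$ in the genus,
let $\nu_{M}$ be the distribution of $[hM]$, where $h$ is a random point of $Y$.
Its support is $\mathcal{C}_{M}:=\{[hM]\mid h\in\Gt(\A_{f})\}$.
\end{definition}

Let $\Sigma$ be the quotient of $\A_{f}^{\times}/(\A_{f}^{\times})^{2}$
by $\theta(K)$ and the image of $\Q_{>0}$.
The spinor norm induces a homomorphism
\[
\sigma:G(\A_{f})\longrightarrow\Sigma ,
\]
which is trivial on $G(\Q)$ and on $K$.
We have $\A_{f}^{\times}=\Q_{>0}\times\prod_{\ell}\Z_{\ell}^{\times}$.
For $\ell\nmid 2D$ the lattice $L_{\ell}$ contains a hyperbolic pair,
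so $\Z_{\ell}^{\times}$ maps trivially to $\Sigma$.
For $\ell\mid 2D$, a unit congruent to $1$ modulo $8D$ is a square.
Hence $\prod_{\ell\mid 2D}\Z_{\ell}^{\times}\to\Sigma$ factors through a surjective homomorphism
\[
\iota:(\Z/8D\Z)^{\times}\longrightarrow\Sigma .
\]

\begin{lemma}\label{spinor}
Every $r$-neighbor of $L$ is of the form $gL$ with $\sigma(g)=\iota(r)$.
In particular $\sigma$ is surjective.
\end{lemma}

\begin{proof}
By Proposition \ref{neighbor} we can take $g_{\ell}=1$ for $\ell\nmid r$,
and for $\ell\mid r$ the rotation $u\mapsto r^{-1}u$, $u'\mapsto ru'$.
Then $\theta(g)$ has component $r$ at the primes dividing $r$, and $1$ elsewhere.
Multiply it by $r\in\Q_{>0}$.
Modulo squares, the product has component $1$ at the primes dividing $r$, and $r$ elsewhere.
Its class in $\Sigma$ is $\iota(r)$.
Finally, $r$-neighbors exist for every $r$ prime to $2D$ by Lemma \ref{compute} (2).
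\end{proof}

\subsection{A random integer selects a spinor genus}

\begin{proposition}\label{first step}
$(1)$ For every lattice $M\subset V$ in the genus and every $c\in\mathcal{C}_{M}$,
we have $\nu_{M}(c)\geq 1/(2Z^{2})$.

$(2)$ Let $r$ be uniform among the integers in $[1,8D]$ prime to $2D$.
Let $M_{0}$ be an $r$-neighbor of $L$, chosen by any rule, possibly random.
Then the expectation of $\nu_{M_{0}}$ is $\mu$.
\end{proposition}

\begin{proof}
For $s\in\Sigma$ let $X_{s}\subset X$ be the set on which $\sigma=s$.
These sets are open, and right translations permute them transitively.
So each has measure $1/\#\Sigma$.
Let $\mu_{s}$ be the distribution of $[gL]$ for $g$ random in $X_{s}$.
By Lemma \ref{mass}, $\mu$ is the average of the $\mu_{s}$,
and every nonzero value of $\mu_{s}$ is at least $1/(2Z^{2})$.

We claim that
\begin{equation}\label{fiber}
\nu_{gL}=\mu_{\sigma(g)}\qquad\text{for all } g\in G(\A_{f}).
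\end{equation}
The subgroup $\Theta K$ is open, and it is normal because $G(\A_{f})/\Theta$ is Abelian.
By Proposition \ref{classical} (2), the kernel of $\sigma$ is $G(\Q)\Theta K$.
Thus $X_{\sigma(g)}$ is a single orbit of $\Theta K$,
and it carries only one $\Theta K$-invariant probability measure.
Consider the distribution of the point $hgk\in X_{\sigma(g)}$,
where $h\in Y$ and $k\in K$ are independent and Haar distributed.
It is invariant under $K$.
It is also invariant under $\vartheta\in\Theta$,
because $hgk\vartheta=h\vartheta'gk$ with $\vartheta'=(gk)\vartheta(gk)^{-1}\in\Theta$.
So it is the normalized measure of $X_{\sigma(g)}$.
As $hgkL=hgL$, this proves (\ref{fiber}).

Assertion $(1)$ follows at once.
In $(2)$, the residue of $r$ is uniform in $(\Z/8D\Z)^{\times}$,
so $\iota(r)$ is uniform in $\Sigma$.
By Lemma \ref{spinor} and (\ref{fiber}) we have $\nu_{M_{0}}=\mu_{\iota(r)}$.
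\end{proof}

\section{The $p^{2}$-neighbor walk and the sampling algorithm}

\subsection{A uniform spectral gap}

Fix a lattice $M\subset V$ in the genus and a prime $p\geq 31$ not dividing $D$.
Abbreviate $\nu=\nu_{M}$ and $\mathcal{C}=\mathcal{C}_{M}$.
For classes $c,c'$ let $P(c,c')$ be the probability that
a random $p^{2}$-neighbor of a lattice in $c$ lies in $c'$.

Choose a hyperbolic pair $u,u'\in M_{p}$ and put
\[
a:=p^{-1}uu'+p\,u'u\in\Gt(\Q_{p}).
\]
It acts by $u\mapsto p^{-2}u$ and $u'\mapsto p^{2}u'$,
and trivially on the orthogonal complement of the pair.
Let $\Kt_{p}$ be the stabilizer of $M_{p}$ in $\Gt(\Q_{p})$.
Let $\pi$ be the representation of $\Gt(\A_{f})$ by right translation on $L^{2}(Y)$,
and let $L_{0}^{2}(Y)$ be the orthogonal complement of the constants.

\begin{proposition}\label{gap}
If $F,F'\in L_{0}^{2}(Y)$ are fixed by $\Kt_{p}$, then
\[
|\langle\pi(a)F,F'\rangle|\leq\tfrac{1}{2}\,\|F\|\,\|F'\| .
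\]
\end{proposition}

\begin{proof}
{\it The case $n\geq 5$.}
We first note that $L_{0}^{2}(Y)$ has no nonzero $\Gt(\Q_{p})$-invariant vector.
Indeed, the space of such vectors is stable under $\Gt(\A_{f})$,
so the locally constant functions are dense in it.
They are constant by strong approximation, hence zero.

By Proposition \ref{classical} (3) we can write
\[
M_{p}=(\Z_{p}v+\Z_{p}v')\oplus N\oplus N',
\]
where $v,v'$ is a hyperbolic pair and $N$ is unimodular of rank $3$ and contains $u,u'$.
Put $W=N\otimes\Q_{p}$, so that $a\in{\rm Spin}(W)$.
The map $y\mapsto 1+vy$ embeds the additive group $W$
as a closed noncompact subgroup of $\Gt(\Q_{p})$, and
\[
g(1+vy)g^{-1}=1+v\,g(y)\qquad\text{for } g\in{\rm Spin}(W).
\]
Identify $W$ with its dual group by the bilinear form and a nontrivial character of $\Q_{p}$.
Let $E$ be the projection-valued measure on $W$
attached to the action of this subgroup on $L_{0}^{2}(Y)$. Then
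\begin{equation}\label{equiv}
\pi(g)E(\Omega)\pi(g)^{-1}=E(g\Omega)
\end{equation}
for $g\in{\rm Spin}(W)$ and Borel sets $\Omega\subset W$.
By Theorem \ref{HM} the subgroup $W$ fixes no nonzero vector, that is, $E(\{0\})=0$.

Let $\|\cdot\|$ also denote the $p$-adic norm on $W$ with unit ball $N$.
For a primitive isotropic vector $b\in N$ set
\[
\Omega_{b}:=\bigl\{\,\xi\in W\setminus\{0\}\bigm| |(\xi,b)|_{p}<\|\xi\|\,\bigr\}.
\]
This set depends only on the point defined by $b$ on the conic $q=0$ in ${\mathbb P}(N/pN)$.
The conic has $p+1$ rational points, and a line contains at most two of them.
So each $\xi$ lies in at most two of the $p+1$ sets $\Omega_{b}$.
By Lemma \ref{transitive}, the group $\Kt_{p}\cap{\rm Spin}(W)$ permutes these sets transitively.
Since it fixes $F$, (\ref{equiv}) shows that $\|E(\Omega_{b})F\|$ is independent of $b$. Hence
\begin{equation}\label{small}
\|E(\Omega_{b})F\|^{2}\leq\frac{2}{p+1}\|F\|^{2},
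\end{equation}
and the same holds for $F'$.

Suppose that $\xi\neq 0$ and $\xi\notin\Omega_{u'}$, so that $|(\xi,u')|_{p}=\|\xi\|$. Then
\[
\|a\xi\|\geq|(a\xi,u')|_{p}=p^{2}\|\xi\|,\qquad
|(a\xi,u)|_{p}=p^{-2}|(\xi,u)|_{p}\leq p^{-2}\|\xi\| .
\]
Thus $a\xi\in\Omega_{u}$.
Put $F_{1}=F-E(\Omega_{u'})F$.
By (\ref{equiv}), $\pi(a)F_{1}$ lies in the image of $E(\Omega_{u})$.
Using (\ref{small}) we get
\begin{align*}
|\langle\pi(a)F,F'\rangle|
&\leq\|E(\Omega_{u'})F\|\,\|F'\|+\|F_{1}\|\,\|E(\Omega_{u})F'\|\\
&\leq 2\sqrt{2/(p+1)}\;\|F\|\,\|F'\| .
\end{align*}
The constant is at most $1/2$ because $p\geq 31$.

{\it The case $n=3,4$.}
Here $\Gt$ is the norm one group of the even Clifford algebra.
This is a totally definite quaternion algebra over its center $k$,
where $k=\Q$ if $n=3$ and $k=\Q[T]/(T^{2}-D)$ if $n=4$.
The prime $p$ is unramified in $k$.
Let $\mathcal{O}$ be the maximal order of $k\otimes\Q_{p}$.
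Since $M_{p}$ is unimodular, its even Clifford algebra is the algebra of
$2\times 2$ matrices over $\mathcal{O}$,
and $SL_{2}(\mathcal{O})\subset\Kt_{p}$ (\cite{Knu}, Chapter V).
The idempotent $uu'$ has reduced trace $uu'+u'u=1$.
So we may choose the matrix coordinates in such a way that $a={\rm diag}(p^{-1},p)$.

Suppose that $k$ is a field.
Choose a place $v\mid p$, and write $a=a_{v}a'$,
where $a_{v}$ is the component at $v$.
The vector $\pi(a')F$ is still fixed by $SL_{2}(\mathcal{O}_{v})$.
Theorem \ref{GJ}, applied to $\pi(a')F$ and $F'$,
gives the inequality with the constant $p^{-1/2}+p^{-1}<1/2$.

Suppose that $k=\Q\times\Q$.
Then $Y=Y_{1}\times Y_{2}$, where each factor comes from a definite quaternion algebra over $\Q$.
We have the invariant orthogonal decomposition
\[
L_{0}^{2}(Y)=\bigl(L_{0}^{2}(Y_{1})\otimes L^{2}(Y_{2})\bigr)\oplus
\bigl(1\otimes L_{0}^{2}(Y_{2})\bigr).
\]
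The preceding argument applies to the $i$-th summand, using the factor $Y_{i}$.
The Cauchy--Schwarz inequality combines the two estimates.
\end{proof}

\begin{corollary}\label{mixing}
The Markov chain $P$ preserves $\mathcal{C}$.
For $c,c'\in\mathcal{C}$ and $t\geq 0$,
\[
\left|\frac{P^{t}(c,c')}{\nu(c')}-1\right|\leq 2^{1-t}Z^{2}.
\]
In particular $\mathcal{C}$ is the set of classes accessible from $[M]$,
and $\nu$ is the only stationary distribution on it.
\end{corollary}

\begin{proof}
By Proposition \ref{neighbor}, the $p^{2}$-neighbor $M[x]$ depends only on
the line $(\Z/p^{2}\Z)x$.
For $k\in\Kt_{p}$, the lattice $kaM$ is the neighbor attached to the line spanned by $k(u)$.
By Lemma \ref{transitive} and Hensel's lemma, this line is uniform when $k$ is Haar distributed.
So $kaM$ is a random $p^{2}$-neighbor of $M$.
Likewise $hkaM$ is a random $p^{2}$-neighbor of $hM$ for every $h\in\Gt(\A_{f})$.
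Hence $P$ preserves $\mathcal{C}$.

For a function $\varphi$ on $\mathcal{C}$ define $F(h)=\varphi([hM])$.
The map $\varphi\mapsto F$ embeds $L^{2}(\mathcal{C},\nu)$ isometrically
in the $\Kt_{p}$-fixed part of $L^{2}(Y)$. We have just seen that
\[
(P\varphi)([hM])=\int_{\Kt_{p}}F(hka)\,dk .
\]
Therefore $\langle P\varphi,\varphi'\rangle_{\nu}=\langle\pi(a)F,F'\rangle$
for all $\varphi,\varphi'$.
Taking $\varphi'=1$, we see that $P$ preserves the functions of mean zero.
By Proposition \ref{gap} it has norm at most $1/2$ on them.
Apply this to $1_{c'}-\nu(c')$, whose norm is at most $\nu(c')^{1/2}$,
and evaluate at $c$:
\[
|P^{t}(c,c')-\nu(c')|\leq 2^{-t}\sqrt{\nu(c')/\nu(c)} .
\]
Now divide by $\nu(c')$ and use Proposition \ref{first step} (1).
\end{proof}

\begin{theorem}\label{main2}
Let $M_{0}$ be as in Proposition \ref{first step} $(2)$,
and let $M_{i+1}$ be a random $p^{2}$-neighbor of $M_{i}$ for $i\geq 0$.
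Then for all $t\geq 0$ and $c\in\mathcal{G}(L)$,
\[
\bigl|\Pr([M_{t}]=c)-\mu(c)\bigr|\leq 2^{1-t}Z^{2}\mu(c).
\]
\end{theorem}

\begin{proof}
For every value of $M_{0}$ and every $c\in\mathcal{G}(L)$, Corollary \ref{mixing} gives
\[
\bigl|P^{t}([M_{0}],c)-\nu_{M_{0}}(c)\bigr|\leq 2^{1-t}Z^{2}\nu_{M_{0}}(c).
\]
Both sides vanish if $c\notin\mathcal{C}_{M_{0}}$.
Take expectations and use Proposition \ref{first step} (2).
\end{proof}

\subsection{Removing the error}

From now on $p$ is the least prime $\geq 31$ which does not divide $D$.
The product of the primes in $[31,p)$ divides $D$.
So $p=O(1+\log D)$ by Chebyshev's estimate, and $p$ is found by trial division.

\begin{lemma}\label{brute}
There is an absolute integer constant $\kappa\geq 1$ with the following property.
Given $t\geq 1$ and reduced Gram matrices of $M$ and of a lattice in a class $c\in\mathcal{C}_{M}$,
the rational numbers $\nu_{M}(c)$ and $P^{t}([M],c)$
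can be computed exactly in time $(Zt)^{\kappa}$.
\end{lemma}

\begin{proof}
By Lemma \ref{size}, two reduced Gram matrices can be tested for isometry
by trying $Z$ integral matrices.
Starting from $M$, explore $\mathcal{C}_{M}$ by listing all $p^{2}$-neighbors of each class found.
There are at most $Z$ classes, and for each of them $p^{2n}\leq Z^{O(1)}$ residues to inspect.
This gives the matrix $P$ on $\mathcal{C}_{M}$ in time $Z^{O(1)}$.
Its entries have the common denominator $\#I_{p^{2}}(M)\leq p^{2n}$.
By Corollary \ref{mixing}, $\nu_{M}$ is the unique solution of the linear system
$\nu P=\nu$, $\sum_{c}\nu(c)=1$.
Solving this system and computing $P^{t}$ takes time $(Zt)^{O(1)}$.
\end{proof}

\begin{theorem}\label{main1}
Given a Gram matrix of a positive-definite integral lattice of rank at least $3$,
one can sample exactly from the mass distribution on its genus,
using fair coin flips, in expected time polynomial in the length of the input.
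For an even lattice $L$, the output $M$ comes with an isometry $M\oplus U\simeq L\oplus U$.
\end{theorem}

\begin{proof}
Multiplying the form by $2$ identifies the genus with a genus of even lattices,
and it preserves automorphism groups.
So we may assume that $L$ is even.
After applying the LLL algorithm we may assume that its basis is reduced. Put
\[
m=\lceil\log_{2}Z\rceil,\qquad\varepsilon=2^{-\kappa m-1},\qquad t=(\kappa+2)m+2 .
\]
Then $t$ is polynomial, $2^{1-t}Z^{2}\leq\varepsilon$, and $2\varepsilon\leq Z^{-\kappa}$.
The algorithm is the following.

\begin{enumerate}
\item Draw a uniform integer $r\in[1,8D]$ together with its prime factorization.
Repeat until $\gcd(r,2D)=1$.
\item Find $x\in I_{r}(L)$ and compute $M_{0}=L[x]$.
\item Starting from $M_{0}$, take $t$ random $p^{2}$-neighbor steps,
reducing the basis after each step. Let $c=[M_{t}]$.
\item With probability $1-2\varepsilon$, return $M_{t}$. Otherwise compute
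\[
\alpha(c)=\frac{(1-\varepsilon)\,\nu_{M_{0}}(c)}{P^{t}([M_{0}],c)}
\]
by Lemma \ref{brute}, and return $M_{t}$ with probability
$(\alpha(c)-1+2\varepsilon)/(2\varepsilon)$.
If nothing is returned, go back to Step 3 with the same $M_{0}$.
\end{enumerate}

We first check the distribution. By Corollary \ref{mixing},
\[
1-2\varepsilon\leq\frac{1-\varepsilon}{1+\varepsilon}\leq\alpha(c)\leq 1 .
\]
So the probability in Step 4 lies in $[0,1]$,
and the total probability of accepting $M_{t}$ is $\alpha(c)$.
Given $M_{0}$, one round of Steps 3 and 4 returns the class $c$ with probability
$(1-\varepsilon)\nu_{M_{0}}(c)$.
Hence the output has conditional distribution $\nu_{M_{0}}$,
and the expected number of rounds is $1/(1-\varepsilon)\leq 2$.
By Proposition \ref{first step} (2), the output has distribution $\mu$.

We next check the running time.
Kalai's algorithm (\cite{Ka}) returns an exactly uniform integer in $[1,N]$ with its factorization,
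in expected time polynomial in $\log N$,
when it is run with a deterministic primality test (\cite{A-K-S}).
If $2D$ has $\omega\leq\log_{2}(2D)$ prime factors,
each trial in Step 1 succeeds with probability
$\prod_{\ell\mid 2D}(1-1/\ell)\geq 1/(\omega+1)$.
Step 2 takes expected polynomial time by Lemma \ref{compute} (1), (2).
So does Step 3, by Lemma \ref{compute} (1), (3).
The exhaustive computation in Step 4 contributes at most
$2\varepsilon(Zt)^{\kappa}\leq t^{\kappa}$ to the expected time of a round;
we take $\kappa$ large enough to cover the arithmetic with $\alpha(c)$ as well.
All random choices have rational probabilities,
so they can be made exactly with fair coins.

Finally, each neighbor step comes with an isometry of the hyperbolic extensions,
whose entries have polynomially many bits (Lemma \ref{compute} (1)).
The product of the $t+1$ matrices is an isometry $M_{t}\oplus U\simeq L\oplus U$,
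again of polynomial size.
\end{proof}

\section{Remarks on the algorithm}

We record two consequences and one limitation.

First, existence proofs by averaging over $\mu$ become constructions.
Let $a(j)$ be the $\mu$-average of the number of vectors $y$ with $q(y)=j$.
Siegel's theorem expresses it through local densities.

\begin{corollary}
Suppose that $a(1)+\dots+a(j_{0})\leq 2\delta$.
Then, with probability at least $1-\delta$,
the lattice returned in Theorem \ref{main1} has no nonzero vector $y$ with $q(y)\leq j_{0}$.
\end{corollary}

\begin{proof}
Such vectors come in pairs $\pm y$, and the expected number of pairs is at most $\delta$.
\end{proof}

The algorithm does not certify that its output has this property.

Second, two lattices in one genus become isometric after adding $U$
by means of a matrix whose size is polynomial in the rank as well as in $\log D$.

\begin{corollary}
Let $L$ and $M$ be even positive-definite lattices of rank $n\geq 3$ in the same genus,
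both given by reduced bases.
There is an isometry $M\oplus U\simeq L\oplus U$ whose entries have $(n+\log D)^{O(1)}$ bits.
\end{corollary}

\begin{proof}
The algorithm returns the class $[M]$ with positive probability,
and the bound on the size of the isometry holds for every run.
Compose with an isometry from $M$ to the returned lattice, and use Lemma \ref{size}.
\end{proof}

The hypothesis $n\geq 3$ is used throughout.
For $n=1$ there is nothing to prove.
For $n=2$, an $r$-neighbor exists only if $-D$ is a square modulo every prime factor of $r$,
and the problem becomes that of sampling the squares in
the class group of an imaginary quadratic order.
Our method gives no unconditional polynomial bound in that case.

\end{document}
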